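# A short proof of the existence and uniqueness of twisted exterior and symmetric square γ-factors in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy and Lomelí proved that twisted exterior and symmetric square γ-factors in characteristic $p$ exist, are characterized by a list of axioms, and equal the corresponding Artin factors. We give a shorter proof. Uniqueness rests on two elementary facts: finitely many non-identity matrices move a common vector, and the Radon transform over a finite field is injective. No globalization theorem, theory of types, Moy–Prasad theory or Grunwald–Wang theorem is needed. We also show that a normalization left implicit in the original statement is necessary when $p$ is odd.

## 1. The theorem

Fix a prime $p$, and let $r$ be $\mathrm{Sym}^2$ or $\wedge^2$. The sign $\pm$ means $+$ in the first case and $-$ in the second.

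A *datum* $(F,\pi,\eta,\psi)$ consists of a local field $F$ of characteristic $p$, an irreducible smooth representation $\pi$ of $\mathrm{GL}_n(F)$, a character $\eta$ of $F^\times$, and a nontrivial character $\psi$ of $F$. We call $n$ the degree of $\pi$. We write $\omega_\pi$ for its central character and $\sigma_\pi$ for its Langlands parameter. For a Weil–Deligne representation $\rho$, put
$$\gamma(s,\rho,\psi)=\varepsilon(s,\rho,\psi)\,L(1-s,\rho^\vee)/L(s,\rho).$$

**Theorem 1** ([GL, §§3.1 and 5.1]). *There is exactly one rule that attaches to each datum a function $\gamma(s,\pi,r\boxtimes\eta,\psi)\in\mathbb C(q_F^{-s})$ and satisfies* (i)–(vii) *below. It is given by*
$$\gamma(s,\pi,r\boxtimes\eta,\psi)=\gamma(s,r(\sigma_\pi)\otimes\eta,\psi).\tag{1}$$

**(i), (ii)** The rule is invariant under isomorphisms of local fields and of representations.

**(iii)** Formula (1) holds if $\pi$ is spherical or $n=1$.

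**(iv)** For $a\in F^\times$ and $\psi^a(x)=\psi(ax)$,
$$\gamma(s,\pi,r\boxtimes\eta,\psi^a)=\omega_\pi(a)^{n\pm1}\bigl(\eta(a)|a|^{s-1/2}\bigr)^{n(n\pm1)/2}\,\gamma(s,\pi,r\boxtimes\eta,\psi).$$

**(v)** Let $\pi$ be a subquotient of the parabolically induced representation $\pi_1\times\dots\times\pi_d$. Suppose that either (a) $\pi$ is generic, or (b) the $\pi_i$ are quasi-tempered and $\pi$ is the Langlands quotient. Then, with Rankin–Selberg factors in the second product,
$$\gamma(s,\pi,r\boxtimes\eta,\psi)=\prod_i\gamma(s,\pi_i,r\boxtimes\eta,\psi)\prod_{i<j}\gamma(s,\pi_i\times\pi_j\eta,\psi).$$

**(vi)** $\gamma(s+s_0,\pi,r\boxtimes\eta,\psi)=\gamma(s,|\det|^{s_0/2}\pi,r\boxtimes\eta,\psi)$.

**(vii)** Let $k$ be a global field of characteristic $p$ with adele ring $\mathbb A$. Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{GL}_n(\mathbb A)$, $\nu$ a Hecke character, and $\Psi$ a nontrivial character of $\mathbb A/k$, all unramified outside a finite set $S$. Then
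$$L^S(s,\Pi,r\boxtimes\nu)=\prod_{v\in S}\gamma(s,\Pi_v,r\boxtimes\nu_v,\Psi_v)\cdot L^S(1-s,\Pi^\vee,r\boxtimes\nu^{-1}).$$

This differs from the 2014 arXiv text of [GL] in two places. There, the exponent of $\eta(a)$ in (iv) is misprinted as $(n\pm1)/2$. Also, (iii) is stated only for spherical $\pi$, although the proof uses it for all $\pi$ of degree one. In §5.3 we show that the degree-one clause is automatic for $p=2$, and that uniqueness is false without it for odd $p$.

### Earlier proofs

Ganapathy and Lomelí construct a rule by the Langlands–Shahidi method for GSpin groups. They prove uniqueness using the Grunwald–Wang theorem and a globalization theorem of Henniart and Lomelí. They obtain (1) by checking the axioms a second time, for the Artin factors, using L. Lafforgue's theorem.

The difficulty in uniqueness is to globalize a supercuspidal representation while controlling every other place. The known solutions are as follows.

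- Henniart and Lomelí [HL11], treating $\eta=1$, combine the Katz–Gabber extension theorem with Lafforgue's theorem.
- In [HL13, Theorem 3.3] they use a Poincaré series. The proof needs the Bushnell–Kutzko construction of all supercuspidal representations, and the theory of types and covers at two auxiliary places.
- Gan and Lomelí [GaL] treat all reductive groups and avoid the construction of supercuspidals. They fix a global central character in advance, impose Iwahori conditions at auxiliary places, and apply theorems of Morris and Moy–Prasad.
- Lomelí [Lo, Lemma 3.1] gives a version for quasi-split groups with one auxiliary place, where the component lies in a tamely ramified principal series.

Genestier and Lafforgue [GeL] characterize γ-factors in great generality. They assume stability under highly ramified twists, which is not among (i)–(vii).

### What is new

We replace these globalization theorems, and the structure theory behind them, by Lemmas 2 and 3, which are proved from first principles. The new point is to use as level the *stabilizer of one well-chosen vector modulo one prime*. This choice does three things.

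1. It reduces the Poincaré series at the identity to a single term.
2. It excludes the unwanted scalars along with the other matrices. So the central character need not be globalized first, and the case $n=1$ globalizes $\eta$.
3. It excludes supercuspidal components at the other places, by a counting identity.

Existence then needs only one verification of the axioms, on the Galois side. That verification is the one in [GL, §5.1], and we give it in full. It uses the local and global Langlands correspondences for $\mathrm{GL}_n$, as the original proof of (1) does. Thus no new input replaces the ones removed. Spinor groups and local coefficients play no part in our proof of Theorem 1. In §5.2 we deduce that the Langlands–Shahidi construction also gives (1).

Globalization by Poincaré series goes back to Henniart [He84, Appendice 1], and auxiliary places of large degree are used in [GaL]. The induction in §3 is that of [HL13, §3]. The statement of Lemma 2 is known, for example from conductor theory [JPSS]. Detecting a Jacquet module by a Hecke operator is an idea of Jacquet and Casselman.

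### Standard facts

Sections 2 and 3 use only the following textbook facts.

- Every irreducible representation of $\mathrm{GL}_n(F)$ is a subquotient of a representation induced from supercuspidals. If $\pi$ is supercuspidal, its matrix coefficients have compact support modulo the centre. Moreover, for each vector $u$ and each unipotent radical $N$ of a proper parabolic subgroup,
$$\int_{N_0}\pi(x)u\,dx=0\quad\text{for all large compact open subgroups }N_0\subset N(F).\tag{2}$$
See [BZ]. Characters of $\mathrm{GL}_1(F)$ count as supercuspidal.
- Over a function field, the smooth cuspidal functions on $\mathrm{GL}_n(k)\backslash\mathrm{GL}_n(\mathbb A)$ with a given central character form a direct sum of irreducible representations $\Pi=\bigotimes'_v\Pi_v$ [BJ, §5].
- Supercuspidal representations, quasi-tempered representations and the local components $\Pi_v$ above are generic [BZ, Z, Sk].

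## 2. Two lemmas

Let $E$ be a non-archimedean local field with integers $\mathcal O$, maximal ideal $\mathfrak p=(\varpi)$, and residue field of order $q$. Let $e$ be the column vector $(1,0,\dots,0)^T$, and put
$$H=\{g\in\mathrm{GL}_n(\mathcal O): ge\equiv e \bmod\mathfrak p\}.$$

**Lemma 2.** *If $n\ge2$ and $V$ is a supercuspidal representation of $\mathrm{GL}_n(E)$, then $V^H=0$.*

*Proof.* Put $z=\mathrm{diag}(\varpi,1,\dots,1)$ and $x(b)=\begin{pmatrix}1&b\\0&1_{n-1}\end{pmatrix}$. Let $u\in V^H$. Then $zu$ is fixed by
$$zHz^{-1}=\{g\in\mathrm{GL}_n(\mathcal O):e^Tg\equiv e^T\bmod\mathfrak p\}.$$
So we may define
$$Uu=\sum_{b\in(\mathcal O/\mathfrak p)^{n-1}}x(b)zu.$$
We claim that $U$ maps $V^H$ injectively into itself.

Define a $V$-valued function $f$ on row vectors over the residue field by $f(0)=0$ and $f(e^Tg)=g^{-1}zu$ for $g\in\mathrm{GL}_n(\mathcal O)$. This is well defined by the invariance of $zu$. Its Radon transform is the function on column vectors
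$$\hat f(y)=\sum_{\xi:\ \xi y=1}f(\xi).$$
We have $\hat f(0)=0$ and $\hat f(e)=Uu$. Since $f(\xi g)=g^{-1}f(\xi)$, we also have $\hat f(ge)=g\,Uu$. Hence $Uu\in V^H$, and $Uu=0$ implies $\hat f=0$. On the other hand,
$$\sum_{y:\ y_1=1}\hat f(y)-\sum_{y:\ y_1=0}\hat f(y)=q^{n-1}f(e^T)=q^{n-1}zu.$$
Indeed, a row $\xi$ that is not a multiple of $e^T$ occurs $q^{n-2}$ times in each sum. Among the multiples of $e^T$, only $e^T$ occurs, and it occurs $q^{n-1}$ times, all in the first sum. This proves the claim.

Since $x(b)z=z\,x(\varpi^{-1}b)$, induction on $m$ gives
$$U^mu=z^m\sum_{b\in(\mathfrak p^{-m}/\mathcal O)^{n-1}}x(b)u.$$
By (2), this vanishes for large $m$. Hence $u=0$. ∎

Now let $k=\mathbb F_q(t)$, let $o$ be the place $t=0$, and let $F=k_o=\mathbb F_q((t))$.

**Lemma 3.** *Let $n\geq1$, and let $\pi$ be an irreducible supercuspidal representation of $\mathrm{GL}_n(F)$. There is a cuspidal automorphic representation $\Pi$ of $\mathrm{GL}_n(\mathbb A)$ with $\Pi_o\cong\pi$ such that, if $n\ge2$, no $\Pi_v$ with $v\ne o$ is supercuspidal.*

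*Proof.* Write $G=\mathrm{GL}_n$. The elements of $k$ that are integral away from $o$ form the ring $R=\mathbb F_q[1/t]$, which is discrete and closed in $F$.

*The level.* Choose $u_0\in\pi$ and $\lambda\in\pi^\vee$ with $\lambda(u_0)=1$. The set
$$X=\{\alpha\in G(R):\alpha\ne1,\ \lambda(\pi(\alpha)u_0)\ne0\}$$
is finite, because $|\det|_o=1$ on $G(R)$ and the matrix coefficient has compact support modulo the centre.

As $k$ is infinite, $k^n$ is not a finite union of proper subspaces. So there is a nonzero $y\in R^n$ with $\alpha y\ne y$ for all $\alpha\in X$. Choose a place $w\ne o$ modulo which $y$ and all the vectors $\alpha y-y$ remain nonzero.

Let $K_w\subset G(\mathcal O_w)$ be the stabilizer of $y$ modulo $w$. Let $K_v=G(\mathcal O_v)$ for $v\ne o,w$, and put $K=\prod_{v\ne o}K_v$. No element of $X$ lies in $K$.

*The series.* Write $g=(g_o,g^o)$ for $g\in G(\mathbb A)$. For $u\in\pi$, put
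$$f_u(g)=\lambda(\pi(g_o)u)\,\mathbf 1_K(g^o),\qquad P_u(g)=\sum_{\alpha\in G(k)}f_u(\alpha g).$$
The sum is locally finite. Indeed, let $g$ range over a compact set. Then the contributing $\alpha$ lie in a compact set away from $o$. By the product formula, $|\det\alpha|_o$ takes finitely many values, so they also lie in a compact set at $o$.

The map $u\mapsto P_u$ is $G(F)$-equivariant, and its values are smooth right $K$-invariant functions on $G(k)\backslash G(\mathbb A)$. By the choice of $K$,
$$P_{u_0}(1)=1.$$

Each $P_u$ is cuspidal. For the unipotent radical $N$ of a proper parabolic subgroup,
$$\int_{N(k)\backslash N(\mathbb A)}P_u(xg)\,dx=\sum_{\alpha\in G(k)/N(k)}\int_{N(\mathbb A)}f_u(\alpha xg)\,dx,$$
and the factor at $o$ of each integral on the right vanishes by (2).

*The representation.* Since $R$ is principal, $\mathbb A^\times=k^\times F^\times\prod_{v\ne o}\mathcal O_v^\times$. So the subgroup $k^\times F^\times(K\cap\mathbb A^\times)$ has finite index in the centre $\mathbb A^\times$. It acts on all the $P_u$ by one character. Thus the $P_u$ lie in a finite sum of spaces of cusp forms with central character, and hence in a direct sum of irreducible cuspidal representations.

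Project to a summand $\Pi$ in which $P_{u_0}$ has nonzero image. This gives a nonzero $G(F)$-map $\pi\to\Pi^K$. Therefore $\Pi_o\cong\pi$, and $\Pi_v^{K_v}\ne0$ for all $v\ne o$. Each $K_v$ contains a conjugate of the group $H$ for $k_v$, so Lemma 2 finishes the proof. ∎

## 3. Rigidity

Consider pairs $(\pi,\pi')$ of irreducible generic representations, of degrees $n$ and $n'$, over a common local field of characteristic $p$. We allow either all pairs, or only those with $n'=1$. Theorem 1 needs only the second case.

**Proposition 4.** *Let $\delta$ attach a meromorphic function of $s$ to each such pair, invariantly under isomorphisms of fields and of representations. Suppose that:*

- **(a)** *$\delta(\pi,\pi')=1$ when $n=n'=1$.*
- **(b)** *If $\pi$ is a subquotient of $\pi_1\times\dots\times\pi_d$ with all $\pi_i$ supercuspidal, then $\delta(\pi,\pi')=\prod_i\delta(\pi_i,\pi')$. The same holds in the second variable.*
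- **(c)** *For cuspidal automorphic $\Pi,\Pi'$ over $\mathbb F_q(t)$, we have $\prod_{v\in S}\delta(\Pi_v,\Pi'_v)=1$ for all large finite $S$.*

*Then $\delta=1$.*

*Proof.* We use induction on $n+n'$. By (a), we may assume $n+n'>2$. If $\pi$ or $\pi'$ is not supercuspidal, then (b) and the induction hypothesis give $\delta(\pi,\pi')=1$.

Suppose both are supercuspidal. Identify the field with $\mathbb F_q((t))$, and globalize them to $\Pi$ and $\Pi'$ by Lemma 3. At each $v\ne o$, at least one of $\Pi_v,\Pi'_v$ is not supercuspidal. So $\delta(\Pi_v,\Pi'_v)=1$ by the case just treated. Now (c) gives $\delta(\pi,\pi')=1$. ∎

## 4. Proof of Theorem 1

### Existence

We use four published results. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

**(A) Local constants** [De; Ta, §§3–4]. The function $\gamma(s,\rho,\psi)$ is a nonzero element of $\mathbb C(q_F^{-s})$, invariant under isomorphisms. It depends only on the semisimplified Weil group representation underlying $\rho$, and is multiplicative in direct sums. Twisting $\rho$ by $|\cdot|^{s_0}$ replaces $s$ by $s+s_0$, and
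$$\gamma(s,\rho,\psi^a)=\det\rho(a)\,|a|^{(s-1/2)\dim\rho}\,\gamma(s,\rho,\psi).$$
The $\varepsilon$-factor is $1$ when $\rho$ and $\psi$ are unramified.

**(B) The local correspondence** [LRS, He02]. The map $\pi\mapsto\sigma_\pi$ respects field isomorphisms, twists, contragredients and the local factors of pairs, and $\det\sigma_\pi=\omega_\pi$. If $\pi$ is a subquotient of $\pi_1\times\dots\times\pi_d$, then $\sigma_\pi$ and $\bigoplus\sigma_{\pi_i}$ have the same underlying Weil group representation. For a Langlands quotient they are isomorphic as Weil–Deligne representations.

**(C) The global correspondence** [Laf, Théorème VI.9 and Corollaire VII.5]. Let $\Pi$ be cuspidal, with central character of finite order. There is an $\ell$-adic Galois representation $\Sigma$ of $k$ whose Frobenius-semisimplified Weil–Deligne representation at every place $v$ is $\sigma_{\Pi_v}$.

**(D) The Galois functional equation** (Grothendieck, Deligne, Laumon [Lau, Théorème 3.2.1.1]). For an $\ell$-adic Galois representation $\rho$ of $k$ that is unramified almost everywhere, $L(s,\rho)$ is a nonzero rational function of $p^{-s}$, and
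$$L(s,\rho)=\prod_v\varepsilon(s,\rho_v,\Psi_v)\cdot L(1-s,\rho^\vee).$$

Define the rule by (1). Properties (i), (ii), (iii) and (vi) are immediate from (A) and (B). Properties (iv) and (v) follow from (A), (B) and the identities
$$\det(r(\sigma)\otimes\eta)=(\det\sigma)^{n\pm1}\eta^{n(n\pm1)/2},\qquad r\Bigl(\bigoplus_i\sigma_i\Bigr)=\bigoplus_i r(\sigma_i)\oplus\bigoplus_{i<j}\sigma_i\otimes\sigma_j.\tag{3}$$

In (vii), twisting $\Pi$ by $|\det|^a$ and $\nu$ by $|\cdot|^b$ replaces $s$ by $s+2a+b$ throughout. The idele class group is the product of a profinite group and $\mathbb Z$, so we may assume that $\omega_\Pi$ and $\nu$ have finite order. Take $\Sigma$ from (C), and apply (D) to $r(\Sigma)\otimes\nu$. Collecting the local factors at the places of $S$ gives (vii).

### Uniqueness

Let $\gamma'$ be any rule satisfying the axioms. For generic $\pi$, put
$$\delta(\pi,\eta)=\gamma'(s,\pi,r\boxtimes\eta,\psi)\big/\gamma(s,r(\sigma_\pi)\otimes\eta,\psi).$$
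Both numerator and denominator satisfy the axioms. So $\delta$ is independent of $\psi$ by (iv), and invariant under isomorphisms by (i) and (ii).

Condition (a) of Proposition 4 follows from (iii). Condition (b) follows from (v)(a), because the Rankin–Selberg factors cancel. Condition (c) follows from (vii), because the partial $L$-functions cancel. Hence $\delta=1$.

Every irreducible $\pi$ is a Langlands quotient for quasi-tempered, hence generic, representations $\pi_i$. So (v)(b) extends the equality to all $\pi$. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. $L$-factors and $\varepsilon$-factors

For tempered $\pi$, [GL, §3.2] defines $L(s,\pi,r\boxtimes\eta)^{-1}$ to be the polynomial in $q_F^{-s}$ with constant term $1$ that has the same zeros as the γ-factor. The $\varepsilon$-factor is then defined by the usual relation between $\gamma$, $L$ and $\varepsilon$. Both are extended to Langlands quotients by the product formula in (v).

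**Corollary 5.** *These are the $L$- and $\varepsilon$-factors of $\rho=r(\sigma_\pi)\otimes\eta$.*

*Proof.* Let $\pi$ be tempered, and write $|\eta|=|\cdot|^c$. Viewed as a representation of $W_F\times\mathrm{SL}_2(\mathbb C)$, the parameter $\sigma_\pi$ is bounded on $W_F$, and hence so is $r(\sigma_\pi)$. Thus the poles of $L(s,\rho)$ have $\operatorname{Re}s\le-c$, and those of $L(1-s,\rho^\vee)$ have $\operatorname{Re}s\ge1-c$.

There is no cancellation, so the zeros of $\gamma(s,\rho,\psi)$ are those of $L(s,\rho)^{-1}$, with multiplicity. By (1), this proves the tempered case. The general case follows from (B) and (3). ∎

### 5.2. The Langlands–Shahidi factors

For generic $\pi$, let $C(s,\pi,\eta,\psi)$ be the local coefficient of $\pi\boxtimes\eta^{-1}$ for the Siegel Levi subgroup of $\mathrm{GSpin}_{2n+1}$ (if $r=\mathrm{Sym}^2$) or $\mathrm{GSpin}_{2n}$ (if $r=\wedge^2$). Let $C(s,\pi\times\pi',\psi)$ be the local coefficient of $\pi\boxtimes\pi'^\vee$ for $\mathrm{GL}_n\times\mathrm{GL}_{n'}\subset\mathrm{GL}_{n+n'}$. We normalize them as in [Lo16]. The general theory of local coefficients for split groups gives the following.

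1. They are invariant under isomorphisms. On characters they are the Tate factors: $C(s,\chi\times\chi',\psi)=\gamma(s,\chi\chi',\psi)$, and $C(s,\chi,\eta,\psi)$ is $\gamma(s,\chi^2\eta,\psi)$ or $1$, according to $r$ [Lo16, Proposition 3.2].
2. The factor $C(s,\pi\times\pi',\psi)$ is multiplicative in each variable. The factor $C(s,\pi,\eta,\psi)$ satisfies (v)(a) with cross terms $C(s,\pi_i\times\pi_j\eta,\psi)$ [Sh, Proposition 3.2.1; Lo09, §2].
3. They satisfy (vii) and its analogue for $L^S(s,\Pi\times\Pi')$, respectively [Lo09, Theorem 5.14].
4. Replacing $\psi$ by $\psi^a$ multiplies them by a factor that depends on the representations only through their degrees and central characters [Lo16, §6; Lo].

**Corollary 6.** *For generic $\pi$, we have $C(s,\pi,\eta,\psi)=\gamma(s,r(\sigma_\pi)\otimes\eta,\psi)$.*

*Proof.* First put
$$\delta_\psi(\pi,\pi')=C(s,\pi\times\pi',\psi)\big/\gamma(s,\sigma_\pi\otimes\sigma_{\pi'},\psi).$$
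By facts 1 and 2, it satisfies (a) and (b) for each $\psi$. So it equals $1$, for every $\psi$, on generic constituents of principal series. These realize every central character in every degree. Fact 4 and (A) therefore show that $\delta_\psi$ is independent of $\psi$.

Fact 3, together with (C) and (D) applied as in §4, gives (c). By Proposition 4, $\delta_\psi=1$.

Now repeat the argument with $C(s,\pi,\eta,\psi)/\gamma(s,r(\sigma_\pi)\otimes\eta,\psi)$. Condition (b) holds because the cross terms cancel, by what we have just proved. ∎

For non-generic $\pi$, the Langlands–Shahidi factor is defined by (v)(b). So it too is given by (1).

### 5.3. The degree-one clause in (iii)

Let (iii′) be (iii) for spherical $\pi$ only, with $\eta$ arbitrary.

**Proposition 7.** *Theorem 1 remains true with* (iii′) *in place of* (iii) *if and only if $p=2$.*

*Proof.* Let $p$ be odd, and multiply the rule (1) by $\omega_\pi(-1)$. This sign is invariant under isomorphisms and unramified twists. It is multiplicative under parabolic induction, and equals $1$ for spherical $\pi$. In the setting of (vii),
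$$\prod_{v\in S}\omega_{\Pi_v}(-1)=\omega_\Pi(-1)=1.$$
So the new rule satisfies (i), (ii), (iii′) and (iv)–(vii). It differs from (1) on every character $\pi$ with $\pi(-1)=-1$.

Now let $p=2$. Write $F\cong k_o$, where $k=\mathbb F_2(t)$ and $o$ is a place of suitable degree. The open subgroup $F^\times\prod_{v\ne o}\mathcal O_v^\times$ of $\mathbb A^\times$ meets $k^\times$ in $\mathbb F_2^\times=\{1\}$. So every character of $F^\times$ extends to a Hecke character unramified outside $o$.

Given a datum of degree one, extend $\pi$ and $\eta$ in this way. By (iii′), formula (1) holds at every $v\ne o$. By (vii) it holds at $o$ for one additive character, and by (iv) for all of them. Thus (iii) holds, and Theorem 1 applies. ∎
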